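# A short construction of isospectral deformations on simply connected manifolds

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a short proof of Schueth's theorem that $S^n\times S$ carries continuous families of isospectral metrics along which the critical values of the scalar curvature change. Here $n\ge4$, and $S$ is any compact, simply connected Lie group of rank at least two. The proof uses no isospectral families of matrices. Isospectrality comes from the transitivity of $\mathrm{SU}(2)$ on spheres in $\mathbb C^2$, and the minimum of the scalar curvature can be read off from a one-line formula. The construction also works for $n=3$.

## Introduction

Two closed Riemannian manifolds are isospectral if their Laplacians on functions have the same eigenvalues with the same multiplicities. The classical examples, such as Milnor's tori [Mi] and those obtained by Sunada's method [Su], are quotients of a common Riemannian covering. Examples with different local geometry are due to Szabó [Sz] and Gordon [Go1], [Go2], and Gordon's proof introduced a general method based on torus actions. It led to continuous families, first with boundary [GW] and then on products of a sphere and a torus [GGSWW]. By enlarging the torus to a compact Lie group, Schueth [Sch1] obtained the first closed, simply connected examples.

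The purpose of this note is to give a simpler proof of the Main Theorem of [Sch1], which is the case $n\ge4$ of the following statement.

**MAIN THEOREM.** *Let $n\ge3$, and let $S$ be a compact, simply connected Lie group whose maximal torus has dimension at least two. There are a constant $c$ and a continuous family $g_t$, $0\le t\le\pi/4$, of pairwise isospectral metrics on $S^n\times S$ such that*
$$\min \operatorname{scal}^{g_t}=c-\cos^2t .$$
*In particular, the sets of critical values of the scalar curvature are pairwise different, and no two of the metrics are locally isometric.*

Schueth later streamlined the framework of [Sch1] by describing the metrics through connection forms [Sch2, §§1.2–1.3], [Sch3, Theorem 1.6]; see also [Go3] and [Ba]. In that description one needs a family of pairs of 1-forms $\lambda_1,\lambda_2$ on $S^n$. Each combination $a\lambda_1+b\lambda_2$ must keep its congruence class along the family, while the geometry of the pair must change.

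The shortest previous route to the theorem that we know uses this framework with linear forms, given by skew-symmetric matrices $j_1,j_2$ of size at least five. One then has to deform the matrices so that the characteristic polynomial of $aj_1+bj_2$ stays fixed for all $a,b$, and to show that the eigenvalues of $j_1^2+j_2^2$ move. This is done by a dimension count [GW], by a flow preserving trace polynomials [Sch1, §4], or by computing with specially chosen $5\times5$ matrices [Sch1, Example 2.5]. The nonlinear forms of [Sch2, Chapter 2] and [Sch3, §3] are also built from isospectral pencils of matrices.

We remove this step. Our 1-forms $\alpha_v$ depend real-linearly on a vector $v\in\mathbb C^2$, and the congruence class of $\alpha_v$ depends only on $|v|$. Hence *all* real orthonormal pairs in $\mathbb C^2$ give isospectral metrics. The scalar curvature, however, detects the Hermitian product of the pair.

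The new ingredient is this choice of forms, which we have not found in the literature. The metrics $g_\lambda$ and the criterion in Proposition 1.3 belong to the method of Gordon and Schueth. That proposition is a special case of [Sch3, Theorem 1.6], and we prove it directly by separation of variables. Distinguishing isospectral metrics by an extreme value of the scalar curvature goes back to [GGSWW]. A congruence class depending only on a norm already occurs in the discrete examples of Heisenberg type in [Go1] and [Sz]. Beyond basic elliptic theory, the only result we quote is O'Neill's scalar curvature formula. The further results of [Sch1], on generic matrices and on the 1-form spectrum, are not treated here.

Section one introduces the metrics $g_\lambda$ and proves the isospectrality criterion. Section two constructs the family $g_t$. Section three computes its scalar curvature and completes the proof.

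## 1. Preliminaries

**1.1 Notation.** Let $S^n$ be the round unit sphere, and put $M:=S^n\times S$. Give $S$ a biinvariant metric, and regard its Lie algebra as the space of left invariant vector fields. Since $S$ has rank at least two, we can fix orthonormal elements $Z_1,Z_2$ of the Lie algebra with $[Z_1,Z_2]=0$. Their flows are right translations, so they are Killing fields and commute with all right invariant vector fields.

Functions and vector fields on either factor are also regarded as objects on $M$. Laplacians are nonnegative and act on complex-valued functions, and $(\cdot,\cdot)$ denotes $L^2$ products. For a 2-form $\omega$ we put $|\omega|^2:=\sum_{j<l}\omega(e_j,e_l)^2$, where $\{e_j\}$ is an orthonormal basis.

**1.2 Definition.** For real 1-forms $\lambda_1,\lambda_2$ on $S^n$, put $\lambda:=\lambda_1Z_1+\lambda_2Z_2$ and define a metric $g_\lambda$ on $M$ by
$$|(X,U)|^2_{g_\lambda}:=|X|^2+|U+\lambda(X)|^2\qquad(X\in TS^n,\ U\in TS).$$

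The projection $(M,g_\lambda)\to S^n$ is a Riemannian submersion with fibers isometric to $S$. The horizontal lift of $X$ is
$$\tilde X=X-\lambda(X).$$
The map $(X,U)\mapsto(X,U+\lambda(X))$ has determinant one, so the Riemannian measure of $g_\lambda$ is the product measure.

**1.3 PROPOSITION.** *Suppose that for every $(a,b)\in\mathbb R^2$ there is an isometry $F$ of $S^n$ with*
$$a\lambda_1'+b\lambda_2'=F^*(a\lambda_1+b\lambda_2).$$
*Then $(M,g_\lambda)$ and $(M,g_{\lambda'})$ are isospectral.*

*Proof.* The Killing fields $Z_1,Z_2$ act on each eigenspace of the Laplacian $\Delta_S$ of $S$ as commuting skew-Hermitian operators. Thus $L^2(S)$ has an orthonormal basis $\mathcal B$ of smooth functions $\varphi$ with
$$\Delta_S\varphi=\kappa\varphi,\qquad Z_1\varphi=ia\varphi,\qquad Z_2\varphi=ib\varphi,$$
where the real numbers $\kappa,a,b$ depend on $\varphi$.

For a real 1-form $\alpha$ on $S^n$ and $f\in C^\infty(S^n)$, put $D_\alpha f:=df-if\alpha$ and $L_\alpha:=D_\alpha^*D_\alpha$. Given $\varphi\in\mathcal B$, let $\alpha:=a\lambda_1+b\lambda_2$. Then
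$$\tilde X(f\varphi)=(D_\alpha f)(X)\,\varphi .$$
Take a second product $h\psi$ with $h\in C^\infty(S^n)$ and $\psi\in\mathcal B$, and let $\beta$ be the 1-form belonging to $\psi$. Splitting the differentials into horizontal and vertical parts gives
$$\big(\Delta_{g_\lambda}(f\varphi),h\psi\big)=(D_\alpha f,D_\beta h)\,(\varphi,\psi)+(f,h)\,(d\varphi,d\psi).$$
The right side is $0$ if $\psi\ne\varphi$, and it is $(L_\alpha f+\kappa f,h)$ if $\psi=\varphi$. Since the products $h\psi$ span a dense subspace of $L^2(M)$, we obtain
$$\Delta_{g_\lambda}(f\varphi)=(L_\alpha f+\kappa f)\,\varphi .\tag{1}$$

Each $L_\alpha$ is elliptic and formally self-adjoint, so $L^2(S^n)$ has an orthonormal basis of smooth eigenfunctions of $L_\alpha$. By (1), multiplying these by $\varphi$ and letting $\varphi$ run through $\mathcal B$ yields an orthonormal eigenbasis for $\Delta_{g_\lambda}$. Hence, counting multiplicities,
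$$\operatorname{spec}(M,g_\lambda)=\bigsqcup_{\varphi\in\mathcal B}\big(\kappa+\operatorname{spec}L_{a\lambda_1+b\lambda_2}\big).$$
For an isometry $F$ we have $L_{F^*\alpha}\circ F^*=F^*\circ L_\alpha$. So the unions for $\lambda$ and $\lambda'$ agree term by term. □

## 2. The isospectral metrics

Since $n\ge3$, we may write $\mathbb R^{n+1}=\mathbb C^2\oplus\mathbb R^{n-3}$, with points $p=(z,w)$. We treat $z$ as a column vector with entries $z_1,z_2$.

**2.1 Definition.** For a row vector $v=(v_1,v_2)\in\mathbb C^2$ write $vz:=v_1z_1+v_2z_2$. Let $\alpha_v$ be the restriction to $S^n$ of the 1-form
$$\tfrac13\operatorname{Re}\big((vz)\,(z_1\,dz_2-z_2\,dz_1)\big).$$
The map $v\mapsto\alpha_v$ is real-linear.

**2.2 LEMMA.** *If $|v|=|v'|$, then $\alpha_{v'}=F^*\alpha_v$ for some isometry $F$ of $S^n$.*

*Proof.* The group $\mathrm{SU}(2)$ is transitive on each sphere about the origin of $\mathbb C^2$, so $v'=vA$ for some $A\in\mathrm{SU}(2)$. Put $F(z,w):=(Az,w)$. The form $z_1\,dz_2-z_2\,dz_1=\det(z,dz)$ is $F$-invariant because $\det A=1$. Thus $F^*\alpha_v=\alpha_{vA}$. □

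**2.3 Definition.** For $0\le t\le\pi/4$ put
$$u(t):=(\cos t,\ \sin t),\qquad v(t):=(i\cos t,\ -i\sin t).$$
Let $g_t$ be the metric $g_\lambda$ with $\lambda_1=\alpha_{u(t)}$ and $\lambda_2=\alpha_{v(t)}$. It depends smoothly on $t$.

**2.4 THEOREM.** *The metrics $g_t$ are pairwise isospectral.*

*Proof.* For real $a,b$ we have $a\alpha_{u(t)}+b\alpha_{v(t)}=\alpha_{au(t)+bv(t)}$. The vector
$$au(t)+bv(t)=\big((a+ib)\cos t,\ (a-ib)\sin t\big)$$
has length $\sqrt{a^2+b^2}$ for every $t$. Now apply Lemma 2.2 and Proposition 1.3. □

## 3. Scalar curvature and nonisometry

We use O'Neill's formula in the following form [Be, 9.24 and 9.37]. For a Riemannian submersion with totally geodesic fibers,
$$\operatorname{scal}=\operatorname{scal}^{\rm base}+\operatorname{scal}^{\rm fiber}-\tfrac12\sum_{j<l}\big|[\tilde E_j,\tilde E_l]^{\rm vert}\big|^2,\tag{2}$$
where the $\tilde E_j$ are the horizontal lifts of a local orthonormal frame of the base. Put $c:=n(n-1)+\operatorname{scal}^S$. This is a constant because $S$ is homogeneous.

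**3.1 LEMMA.** *The scalar curvature of $g_\lambda$ is $c-\frac12\big(|d\lambda_1|^2+|d\lambda_2|^2\big)$.*

*Proof.* Let $X,Y$ be vector fields on $S^n$, and let $U,V$ be right invariant vector fields on $S$. Then $U$ and $V$ commute with $\tilde X$, the function $g_\lambda(U,V)$ is constant, and $U,V,[U,V]$ are orthogonal to $\tilde X$. So every term of the Koszul formula for $g_\lambda(\nabla_UV,\tilde X)$ vanishes, and the fibers are totally geodesic.

Since $[Z_1,Z_2]=0$, we also have
$$[\tilde X,\tilde Y]=\widetilde{[X,Y]}-d\lambda_1(X,Y)Z_1-d\lambda_2(X,Y)Z_2 .$$
As $Z_1,Z_2$ are orthonormal, the claim follows from (2). □

**3.2 LEMMA.** *At the point $p=(z,w)\in S^n$ we have $|d\alpha_v|^2=(2-|z|^2)\,|vz|^2$.*

*Proof.* Differentiation gives
$$d\big((vz)(z_1\,dz_2-z_2\,dz_1)\big)=3\,(vz)\,dz_1\wedge dz_2 .$$
Hence $d\alpha_v$ at $p$ is the restriction to $p^\perp$ of $\omega:=\operatorname{Re}(\zeta\,dz_1\wedge dz_2)$, where $\zeta:=vz$. Multiply the coordinate $z_1$ by a constant of modulus one to absorb the phase of $\zeta$. In the resulting orthonormal coordinates $z_j=x_j+iy_j$,
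$$\omega=|\zeta|\,(dx_1\wedge dx_2-dy_1\wedge dy_2).$$
Thus $|\omega|^2=2|\zeta|^2$ and $|\omega(p,\cdot)|^2=|\zeta|^2|z|^2$ on $\mathbb R^{n+1}$. Completing $p$ to an orthonormal basis shows that the restriction of $\omega$ to $p^\perp$ has squared norm $|\omega|^2-|\omega(p,\cdot)|^2$, as claimed. □

*Proof of the Main Theorem.* The metrics $g_t$ are isospectral by Theorem 2.4. The parallelogram law gives
$$|u(t)z|^2+|v(t)z|^2=2\big(|z_1|^2\cos^2t+|z_2|^2\sin^2t\big).$$
By Lemmas 3.1 and 3.2, therefore,
$$\operatorname{scal}^{g_t}=c-(2-|z|^2)\big(|z_1|^2\cos^2t+|z_2|^2\sin^2t\big).\tag{3}$$
For $0\le t\le\pi/4$ we have $\sin^2t\le\cos^2t$, so the subtracted term is at most
$$(2-|z|^2)\,|z|^2\cos^2t\le\cos^2t .$$
It equals $\cos^2t$ at $z_1=1$, $z_2=0$, $w=0$. Hence $\min\operatorname{scal}^{g_t}=c-\cos^2t$.

This minimum is the smallest critical value of the scalar curvature, and it is strictly increasing in $t$. So the sets of critical values are pairwise different. Finally, if $t<t'$, no neighborhood of a minimum point of $\operatorname{scal}^{g_t}$ is isometric to an open subset of $(M,g_{t'})$. Thus the metrics are not locally isometric. □

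**3.3 Final Remarks.** (i) For $t\ne t'$, in fact no nonempty open subset of $(M,g_t)$ is isometric to an open subset of $(M,g_{t'})$. Both manifolds are complete, simply connected and real analytic, so an isometry between connected open subsets would extend to a global one [KN, Chapter VI, Corollary 6.4].

(ii) Multiplying $u(t)$ and $v(t)$ by $\varepsilon>0$ preserves isospectrality and changes the minimum to $c-\varepsilon^2\cos^2t$. As in [Sch1], the deformations can therefore be placed arbitrarily close to the product metric, for example the standard metric of $S^n\times S^3\times S^3$.

(iii) For $n=3$, linear forms give no nontrivial continuous families [Sch1, Remark 2.4(iii)]. Our forms have quadratic coefficients and escape this restriction. The argument cannot be extended to $n=2$: over a two-dimensional base, the hypothesis of Proposition 1.3 forces the scalar curvatures to have the same range. This is [Sch2, Theorem 2.11] for torus fibers, and by Lemma 3.1 passing to the fiber $S$ only adds a constant.
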